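\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}

\title{Bifix codes and free group actions:\\
a short proof of the Finite Index Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Berstel, De Felice, Perrin,
  Reutenauer and Rindone: a bifix code contained in a Sturmian set $F$
  is a basis of a subgroup of index $d$ of the free group if and only
  if it is finite, $F$-maximal and of $F$-degree $d$. The proof glues
  the parses of long words along a tree and obtains an action of the
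  free group, which gives both the freeness of the code and the index.
  It needs no return words, no Stallings automata, no count of the
  words of the code and no rank formula. It applies to every uniformly
  recurrent tree set.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the correspondence between the maximal
bifix codes of a Sturmian set and the subgroups of finite index of a
free group.

We begin with its history. A Sturmian set is the set of factors of a
strict episturmian word, also called an Arnoux--Rauzy
word~\cite{DJP}. Berstel, De Felice, Perrin, Reutenauer and Rindone
carried the classical theory of bifix codes~\cite{BPR} over to such
sets. They proved that the finite $F$-maximal bifix codes of
$F$-degree $d$ in a Sturmian set $F$ are exactly the bifix codes in
$F$ which are bases of subgroups of index $d$
\cite[Theorem~6.2.1]{BDPRR}. This is now called the Finite Index Basis
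Theorem. It was extended in~\cite{FIB} to uniformly recurrent tree
sets, the languages of minimal dendric shifts.

The proof in~\cite{BDPRR} combines three substantial results. The
first says that a word of $F$ which lies in the subgroup generated by
the code $X$ lies in $X^*$. It comes from a study of the incidence
graph and the coset automaton of $X$. The second, drawn from work of
Justin and Vuillon~\cite{JV}, says that the first return words to any
word of $F$ form a basis of the free group. These two results give the
index. The third computes $\Card(X)$, and freeness then follows from
Schreier's Formula. The proof in~\cite{FIB} has the same three
ingredients, called there the Saturation, Return Words and Cardinality
Theorems; the first two are proved in~\cite{ACT}. The textbook
treatment of Durand and Perrin
\cite[solution of Exercise~8.13]{DP} also goes through the coset
graph, the cardinality of the code and Schreier's Formula. We know of
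no shorter route in the literature.

Our proof uses none of these results. Let $G$ be the abstract free
group on $X$. A long word of $F$ has $d$ parses, and we attach to it
$d$ copies of $G$, one for each parse. Because a certain extension
graph of the empty word is a tree, all these sets can be identified
with a single set $\Omega$. Because the corresponding graph of a
letter is connected, reading this letter permutes $\Omega$ in a way
that does not depend on the context. So the free group on the alphabet
acts on $\Omega$, and a direct computation shows that the action is
simply transitive. This gives the basis and the index at once. We
obtain the theorem for all uniformly recurrent tree sets
(Theorem~\ref{thmMain}), with saturation and cardinality as
consequences (Corollary~\ref{corConsequences}).

Several of the tools are borrowed. Lemma~\ref{lemTrees} is a case of
\cite[Proposition~3.9]{ACT}, which has a Sturmian forerunner in
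\cite[Section~5.2]{BDPRR}. Completing a code by truncating its number
of parses is an idea of \cite[Section~6.4]{BPR} and
\cite[Theorems~4.3.12 and~4.4.3]{BDPRR}. Prefixes with a common
continuation are also identified in the coset automaton
of~\cite{BDPRR}. Connected extension graphs are used in~\cite{ACT} to
fold Rauzy graphs, and in~\cite{BCE} to show that coboundaries are
trivial. Proving freeness by an action on several copies of a group is
the method of Ribes and Steinberg~\cite{RS,St} for the
Nielsen--Schreier Theorem. What we believe to be new is the
construction of the action in Section~\ref{secAction} and its use in
Section~\ref{secProof}.

The plan is the following. Section~\ref{secTree} deals with extension
graphs, and Section~\ref{secBifix} with parses and completion. The
theorem is stated and proved in Section~\ref{secBases}. We prove
everything it requires, apart from elementary facts on free groups and
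the classical fact that episturmian words are uniformly recurrent.

\section{Tree sets}\label{secTree}

This section isolates the two properties of Sturmian sets on which the
proof rests. Throughout, $A$ is a finite nonempty alphabet. The symbol
$1$ stands for the empty word and for the neutral element of a group.

\subsection{Sturmian sets}

A set $F\subset A^*$ is \emph{factorial} if it is nonempty and closed
under taking factors. It is \emph{uniformly recurrent} if, in
addition, every word of $F$ is a proper prefix of a word of $F$ and a
factor of all sufficiently long words of $F$. In this case every word
of $F$ can be extended in $F$, on either side, by any number of
letters.

A word $w$ is \emph{right-special} in $F$ if $wa\in F$ for at least
two letters $a$. A \emph{Sturmian set} is the set $F$ of factors of an
infinite word, subject to the following conditions: $F$ is closed
under reversal, it has exactly one right-special word $w$ of each
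length, and $wA\subset F$ for each such $w$. Every Sturmian set is
uniformly recurrent~\cite{DJP}.

\subsection{Extension graphs}

Let $F$ be a factorial set, let $w\in F$ and let $i,j\ge1$. The
\emph{extension graph} $E_{i,j}(w)$ is the following bipartite graph.
It has a \emph{left vertex} for each $u\in A^i$ with $uw\in F$, a
\emph{right vertex} for each $v\in A^j$ with $wv\in F$, and an edge
$(u,v)$ whenever $uwv\in F$. We call $F$ a \emph{tree set} if
$A\subset F$, every word of $F$ can be extended in $F$ on both sides,
and $E_{1,1}(w)$ is a tree for every $w\in F$.

The next two statements are known~\cite{ACT}.

\begin{proposition}\label{propSturmian}
  Every Sturmian set is a tree set.
\end{proposition}

\begin{proof}
  The empty word is right-special, so $A\subset F$. Let $w\in F$. The
  graph $E_{1,1}(w)$ has no isolated vertex. If $w$ is not
  right-special, there is only one right vertex and the graph is a
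  star. Suppose that $w$ is right-special. Since suffixes of
  right-special words are right-special, the right-special word of
  length $|w|+1$ is $aw$ for some letter $a$. The left vertex $a$ is
  joined to all right vertices and the other left vertices have degree
  one. So the graph is a tree.
\end{proof}

\begin{lemma}\label{lemTrees}
  In a tree set, all the graphs $E_{i,j}(w)$ are trees.
\end{lemma}

\begin{proof}
  We use induction on $i+j$. The case $i=j=1$ is the definition, so by
  symmetry we may assume $j\ge2$. Let $v$ be a right vertex of the
  tree $E_{i,j-1}(w)$. Its neighbors are the left vertices of the tree
  $E_{i,1}(wv)$. Delete $v$ and insert this second tree, renaming each
  of its right vertices $a$ as $va$. The deletion leaves one component
  for each neighbor of $v$, and the inserted tree meets each component
  in exactly one vertex. So the result is again a tree. Doing this for
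  every $v$ in turn produces $E_{i,j}(w)$.
\end{proof}

\section{Bifix codes}\label{secBifix}

We need one counting formula for parses and one way of enlarging a
code. Neither involves extension graphs.

\subsection{Parses}

A set $X$ of nonempty words is a \emph{prefix code} if none of its
words is a proper prefix of another. \emph{Suffix codes} are defined
symmetrically, and a \emph{bifix code} is a set which is both. For a
prefix code $X$, let $P_X=A^*\setminus XA^*$ be the set of words with
no prefix in $X$. Let $P_X(w)$ be the set of suffixes of $w$ which lie
in $P_X$, and put
\[
  \delta_X(w)=\Card P_X(w).
\]

Suppose that $X$ is bifix. A \emph{parse} of $w$ is a factorization
$w=sxp$ where $s$ has no suffix in $X$, $x\in X^*$ and $p\in P_X$.
Each $p\in P_X(w)$ belongs to exactly one parse, found by removing
words of $X$ from the right of the remaining prefix as long as
possible. Hence $\delta_X(w)$ is the number of parses of $w$. The
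\emph{$F$-degree} of $X$ is the supremum of $\delta_X$ on $F$. A bifix
code $X\subset F$ is \emph{$F$-maximal} if no other bifix code
contained in $F$ contains it.

\begin{lemma}\label{lemParses}
  Let $X$ be a prefix code. For $w\in A^*$ and $a\in A$,
  \begin{equation}\label{eqParses}
    P_X(wa)=\{1\}\cup\bigl(P_X(w)a\setminus X\bigr).
  \end{equation}
  The code $X$ is bifix if and only if $\delta_X(w)\le\delta_X(wa)$
  for all $w$ and $a$. In this case $\delta_X(w)\le\delta_X(uwv)$ for
  all words $u,w,v$.
\end{lemma}

\begin{proof}
  A word $pa$ is in $P_X$ if and only if $p\in P_X$ and $pa\notin X$.
  This is~\eqref{eqParses}. Since $X$ is a prefix code, every suffix
  of $wa$ which is in $X$ belongs to $P_X(w)a$. If there are $r$ such
  suffixes, then $\delta_X(wa)=\delta_X(w)+1-r$. Now $X$ is a suffix
  code exactly when $r\le1$ for all $w$ and $a$. The last assertion
  follows because $P_X(w)\subset P_X(uw)$.
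\end{proof}

\subsection{Completion}

The following statement is a variant of \cite[Theorem~4.4.3]{BDPRR}.
The proof avoids kernels and derived codes.

\begin{proposition}\label{propCompletion}
  Let $F$ be a factorial set. Every finite bifix code $X\subset F$ is
  contained in a bifix code $Y\subset F$ of finite $F$-degree.
\end{proposition}

\begin{proof}
  Choose $e\ge1$ with $\delta_X(x)\le e$ for all $x\in X$. The set
  $R=\{p\in P_X\mid\delta_X(p)\le e\}$ contains $1$ and, by
  Lemma~\ref{lemParses}, it is closed under taking prefixes. Therefore
  $Z=RA\setminus R$ is a prefix code with $P_Z=R$. A word of $X$ is
  not in $R$ but its proper prefixes are, so $X\subset Z$.

  For any word $w$, the $i$-th shortest element $p$ of $P_X(w)$
  satisfies $\delta_X(p)=i$. Hence
  $\delta_Z(w)=\min\{e,\delta_X(w)\}$, and $Z$ is bifix by
  Lemma~\ref{lemParses}. Take $Y=Z\cap F$. Since $F$ is factorial,
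  $\delta_Y=\delta_Z\le e$ on $F$.
\end{proof}

In particular, a finite $F$-maximal bifix code has finite $F$-degree.

\section{Bases of subgroups}\label{secBases}

In this section $F$ is a uniformly recurrent tree set. By
Proposition~\ref{propSturmian}, this includes all Sturmian sets. We
write $A^\circ$ for the free group on $A$, and $\langle X\rangle$ for
the subgroup generated by a set $X\subset A^*\subset A^\circ$.

\subsection{Main result}

\begin{theorem}\label{thmMain}
  Let $F$ be a Sturmian set or, more generally, a uniformly recurrent
  tree set. For a bifix code $X\subset F$ and an integer $d\ge1$, the
  following conditions are equivalent.
  \begin{enumerate}
  \item[\upshape(i)] $X$ is finite, $F$-maximal and of $F$-degree $d$.
  \item[\upshape(ii)] $X$ has $F$-degree $d$.
  \item[\upshape(iii)] $X$ is a basis of a subgroup of index $d$ of
    $A^\circ$.
  \end{enumerate}
\end{theorem}

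The main step is the implication from (ii) to (iii), which we prove in
a more precise form.

\begin{proposition}\label{propBasis}
  Let $X\subset F$ be a bifix code of finite $F$-degree $d$. Then $X$
  is a basis of $\langle X\rangle$. For every sufficiently long
  $u\in F$, the $d$ words of $P_X(u)$ form a system of representatives
  of the right cosets of $\langle X\rangle$ in $A^\circ$.
\end{proposition}

We first record how this proposition gives the Freeness and Saturation
Theorems of~\cite{ACT} and the Cardinality Theorem
of~\cite{BDPRR,FIB}, for the sets considered here. The corollary is
not used afterwards.

\begin{corollary}\label{corConsequences}
  Every bifix code $X\subset F$ is a basis of $\langle X\rangle$ and
  satisfies $\langle X\rangle\cap F=X^*\cap F$. If it has finite
  $F$-degree $d$, then $\Card(X)=(\Card(A)-1)d+1$.
\end{corollary}

\begin{proof}
  For the first two assertions we may suppose that $X$ is finite. Let
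  $Y$ be given by Proposition~\ref{propCompletion}. It is a basis of
  $\langle Y\rangle$, so $X$ is a basis of $\langle X\rangle$. Write
  $w\in\langle X\rangle\cap F$ as $yp$ with $y\in Y^*$ and $p\in P_Y$.
  Then $p\in\langle Y\rangle$, and $1,p\in P_Y(u)$ for arbitrarily
  long $u\in F$. Thus $p=1$ and $w\in Y^*\cap\langle X\rangle=X^*$.
  The last assertion is Schreier's Formula for the rank of a subgroup
  of index~$d$.
\end{proof}

\subsection{The decoding automaton}

Until the end of the proof of Proposition~\ref{propBasis}, we fix a
bifix code $X\subset F$ of finite $F$-degree $d$ and drop the
subscript $X$. Some word of $F$ has $d$ parses. By uniform recurrence
and Lemma~\ref{lemParses}, there is an $n\ge1$ such that every word of
$F$ of length at least $n$ has $d$ parses. We call these words of $F$
\emph{long}. The suffix of length $n$ of a long word $u$ is denoted
$\bar u$.

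Let $G$ be the free group on a set of symbols $[x]$, one for each
$x\in X$. Let $\pi\colon G\to A^\circ$ be the morphism with
$\pi([x])=x$. The \emph{decoding automaton} has $G\times P$ as its set
of states, and the transitions
\[
  (g,p)\cdot a=
  \begin{cases}
    (g[pa],1)&\text{if $pa\in X$,}\\
    (g,pa)&\text{otherwise.}
  \end{cases}
\]
So $p$ holds the letters not yet decoded and $g$ records the output.
The group $G$ acts on the states by $h(g,p)=(hg,p)$. We call a map
\emph{equivariant} if it commutes with this action; the transitions
are equivariant. The \emph{value} of a state is
$\nu(g,p)=\pi(g)p\in A^\circ$. For a state $m$ and a word $w$, we have
\begin{equation}\label{eqValue}
  \nu(m\cdot w)=\nu(m)w.
\end{equation}
For a long word $u$, put $M(u)=G\times P(u)$. Then $M(u)=M(\bar u)$,
because $P(\bar u)\subset P(u)$ and both sets have $d$ elements.

\begin{lemma}\label{lemRead}
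  If $u$ is long and $uw\in F$, then $m\mapsto m\cdot w$ is a
  bijection from $M(u)$ onto $M(uw)$.
\end{lemma}

\begin{proof}
  It suffices to treat a letter $w=a$. Since $\delta(ua)=\delta(u)$,
  Equation~\eqref{eqParses} shows that $pa\in X$ for exactly one
  $p\in P(u)$. Sending this $p$ to $1$ and every other $q\in P(u)$ to
  $qa$ is a bijection from $P(u)$ onto $P(ua)$. On each copy of $G$,
  the transition is a right multiplication.
\end{proof}

\subsection{An action of the free group}\label{secAction}

Fix any word $u_0\in F$ of length $n$ and put $\Omega=M(u_0)$. The
state $o=(1,1)$ belongs to every $M(u)$. The first lemma identifies
all the sets $M(u)$ with $\Omega$.

\begin{lemma}\label{lemGlue}
  There are equivariant bijections $\lambda_u\colon M(u)\to\Omega$,
  one for each long word $u$, with the following properties.
  \begin{enumerate}
  \item[\upshape(a)] $\lambda_u=\lambda_{\bar u}$, and $\lambda_{u_0}$
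    is the identity.
  \item[\upshape(b)] If $u,u',v$ are long and $uv,u'v\in F$, then for
    $m\in M(u)$ and $m'\in M(u')$,
    \[
      \lambda_u(m)=\lambda_{u'}(m')\iff m\cdot v=m'\cdot v.
    \]
  \item[\upshape(c)] $\lambda_u(o)=o$, and
    $\nu(\lambda_u(m))=\nu(m)$ for all $m\in M(u)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The graph $E_{n,n}(1)$ is a tree by Lemma~\ref{lemTrees}. Place the
  set $M(u)$ on each left vertex $u$ and the set $M(v)$ on each right
  vertex $v$. By Lemma~\ref{lemRead}, an edge $(u,v)$ carries the
  equivariant bijection $m\mapsto m\cdot v$ from $M(u)$ onto
  $M(uv)=M(v)$. From each vertex, compose these bijections and their
  inverses along the unique simple path to the left vertex $u_0$. This
  gives equivariant bijections onto $\Omega$, denoted $\lambda_u$ for
  a left vertex and $\mu_v$ for a right vertex, such that
  \[
    \lambda_u(m)=\mu_v(m\cdot v)\quad\text{for every edge $(u,v)$.}
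  \]
  For longer words put $\lambda_u=\lambda_{\bar u}$. Then (a) holds,
  and so does (b) when $|v|=n$. If $v=v'z$ with $|v'|=n$, then
  $m\cdot v'$ and $m'\cdot v'$ lie in $M(v')$, on which reading $z$ is
  injective by Lemma~\ref{lemRead}. So (b) holds in general.

  Property (c) is true for $u_0$. As the tree is connected, it is
  enough to pass from a left vertex $u$ to a left vertex $u'$ when
  they have a common neighbor $v$. By (b), we have
  $\lambda_{u'}(o)=\lambda_u(o)=o$. Given $m'\in M(u')$, let
  $m\in M(u)$ satisfy $\lambda_u(m)=\lambda_{u'}(m')$. By (b)
  and~\eqref{eqValue}, $\nu(m)v=\nu(m')v$. Hence
  $\nu(\lambda_{u'}(m'))=\nu(\lambda_u(m))=\nu(m)=\nu(m')$.
\end{proof}

The second lemma says that, after this identification, the effect of a
word no longer depends on what was read before it.

\begin{lemma}\label{lemAction}
  There is a right action $*$ of $A^\circ$ on $\Omega$ by equivariant
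  permutations such that, for $u$ long, $uw\in F$ and $m\in M(u)$,
  \begin{equation}\label{eqAction}
    \lambda_u(m)*w=\lambda_{uw}(m\cdot w).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $a\in A$. For each long word $u$ with $ua\in F$, the rule
  $\lambda_u(m)\mapsto\lambda_{ua}(m\cdot a)$ defines an equivariant
  permutation $\sigma_u$ of $\Omega$, by Lemma~\ref{lemRead}. It
  depends only on $\bar u$, which is a left vertex of $E_{n,n}(a)$.
  Let $u,u'$ be left vertices of this graph with a common neighbor
  $v$. Applying Lemma~\ref{lemGlue}(b) to $u,u',av$ and then to
  $ua,u'a,v$, we get
  \[
    \lambda_u(m)=\lambda_{u'}(m')
    \iff m\cdot av=m'\cdot av
    \iff \lambda_{ua}(m\cdot a)=\lambda_{u'a}(m'\cdot a).
  \]
  Thus $\sigma_u=\sigma_{u'}$. Since $E_{n,n}(a)$ is connected by
  Lemma~\ref{lemTrees}, all the $\sigma_u$ are the same permutation,
  and we let $a$ act by it. This extends to an action of the free
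  group $A^\circ$. Equation~\eqref{eqAction} follows by induction
  on~$|w|$.
\end{proof}

\subsection{Proof of the main result}\label{secProof}

\begin{proof}[Proof of Proposition~\ref{propBasis}]
  We show that $\nu\colon\Omega\to A^\circ$ and $t\mapsto o*t$ are
  inverse to each other.

  Let $\omega\in\Omega$ and $a\in A$. Choose a long word $u$ with
  $ua\in F$ and write $\omega=\lambda_u(m)$.
  By~\eqref{eqAction}, Lemma~\ref{lemGlue}(c) and~\eqref{eqValue}, we
  have $\nu(\omega*a)=\nu(m\cdot a)=\nu(\omega)a$. Since this holds
  for every $\omega$, it also holds with $a^{-1}$ in place of $a$.
  Consequently
  \[
    \nu(o*t)=t\qquad(t\in A^\circ).
  \]

  Next let $x\in X$. As $x\in F$, there is a long word $u$ with
  $ux\in F$, and
  \[
    o*x=\lambda_u(o)*x=\lambda_{ux}(o\cdot x)=\lambda_{ux}([x]o)=[x]o.
  \]
  The actions of $G$ and $A^\circ$ commute, so the elements $g\in G$
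  with $o*\pi(g)=go$ form a subgroup. It contains the generators,
  hence it is $G$. For $p\in P(u_0)$, choose a long word $u$ such that
  $up$ is in $F$ and ends with $u_0$. Then $\lambda_{up}$ is the
  identity and $o*p=\lambda_{up}(o\cdot p)=(1,p)$. Consequently
  \[
    o*\nu(g,p)=(go)*p=g(o*p)=(g,p)\qquad((g,p)\in\Omega).
  \]

  Thus every element of $A^\circ$ equals $\pi(g)p$ for exactly one
  pair $(g,p)\in G\times P(u_0)$. Taking $p=1$, we see that $\pi$ is
  injective, that is, $X$ is a basis of $\pi(G)=\langle X\rangle$.
  Moreover, $P(u_0)$ meets each right coset of $\langle X\rangle$
  exactly once. Finally, $u_0$ was an arbitrary word of $F$ of length
  $n$, and $P(u)=P(\bar u)$ for every long word~$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
  Condition (i) contains (ii), and (ii) implies (iii) by
  Proposition~\ref{propBasis}.

  Assume (iii). A subgroup of finite index of $A^\circ$ is finitely
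  generated, so its basis $X$ is finite. Let $X'$ be any finite bifix
  code with $X\subset X'\subset F$. By
  Proposition~\ref{propCompletion}, it is contained in a bifix code
  $Y\subset F$ of finite $F$-degree, and $Y$ is a basis of
  $\langle Y\rangle$ by Proposition~\ref{propBasis}. If there were a
  word $y\in Y\setminus X$, the cosets $\langle X\rangle y^i$, for
  $i\ge0$, would all be distinct. This is impossible, so $X=X'=Y$.

  It follows that no word of $F$ can be added to the bifix code $X$,
  which is therefore $F$-maximal. It also follows, on taking $X'=X$,
  that $X$ has finite $F$-degree. By Proposition~\ref{propBasis}, this
  degree is the index $d$.
\end{proof}

We close by following the construction on a small code.

\begin{example}
  Let $F$ be the set of factors of the Fibonacci word
  $abaababaabaab\cdots$ and let $X=\{a,bab,baab\}$. Here $d=2$ and we
  can take $n=3$, with
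  \[
    P(bab)=P(aab)=\{1,b\},\quad P(aba)=\{1,ba\},\quad
    P(baa)=\{1,baa\}.
  \]
  Marking left and right vertices by $\ell$ and $r$, the tree
  $E_{3,3}(1)$ is the path
  \[
    bab_\ell,\ aab_r,\ aab_\ell,\ aba_r,\ aba_\ell,\ baa_r,\
    baa_\ell,\ bab_r.
  \]
  Take $u_0=bab$ and write $\alpha=[a]$, $\beta=[bab]$,
  $\gamma=[baab]$. The map $\lambda_{aab}$ is the identity. Since
  $(1,b)\cdot aba=(\beta\alpha,1)$ and
  $(1,ba)\cdot aba=(\gamma\alpha,1)$, we get
  $\lambda_{aba}(1,ba)=(\gamma\beta^{-1},b)$. The action on
  $\Omega=G\times\{1,b\}$ is therefore
  \begin{align*}
    (g,1)*a&=(g\alpha,1), & (g,b)*a&=(g\gamma\beta^{-1},b),\\
    (g,1)*b&=(g,b),       & (g,b)*b&=(g\beta\gamma^{-1}\beta,1).
  \end{align*}
  For instance $o*bb=(\beta\gamma^{-1}\beta,1)$. This expresses the
  word $bb$, which is not in $F$, in the basis $X$ as
  $(bab)(baab)^{-1}(bab)$.
\end{example}

\end{document}
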